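\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amsthm, amsmath, amssymb, enumerate, geometry, hyperref}

\newtheorem{theorem*}{Theorem}[section]
\newtheorem{lemma*}[theorem*]{Lemma}
\newtheorem{corollary*}[theorem*]{Corollary}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\title{Counting the primes of a solvable group by its element orders -- a sharp bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\rho(n)$ be the largest number of primes that can divide the order of a finite solvable group whose element orders involve at most $n$ primes each. Keller conjectured in 1995 that $\rho(n)=3n$ for $n\ge 4$. We prove that
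\[3n+\pi(n-4)\le \rho(n)\le 3n+\pi(n)\]
for all sufficiently large $n$, where $\pi$ is the prime counting function. Thus $\rho(n)$ is exactly $3n+\pi(n)$ for almost all $n$, and it is within $2$ of this value for all large $n$. The conjecture fails for every $n\ge 208$, but for large $n$ it becomes true if one counts only the primes exceeding $n$. The same bounds hold for groups whose nonabelian composition factors come from a fixed finite set.
\end{abstract}

\section{Introduction}

The prime graph $\Gamma(G)$ of a finite group $G$ records which pairs of primes occur together in the order of an element. For solvable groups, this information is completely understood through the following result of Gruber, Keller, Lewis, Naughton, and Strasser.

\begin{lemma*}\label{GKLNS}
\cite[Theorem 2.10]{2015} The prime graphs of solvable groups are, up to isomorphism, precisely the graphs whose complements are triangle-free and $3$-colorable.
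\end{lemma*}

Keller, Pettigrew, Solotko, and Zheng \cite{KPSZ} developed general methods for extending this classification to $\mathcal T$-solvable groups, that is, to groups whose nonabelian composition factors lie in a given set $\mathcal T$. In most of their cases, the primes still split into three cliques of $\Gamma(G)$. However, the primes in a clique need not divide the order of a single element. This paper concerns the older question of how many primes a single element is forced to have.

Write $\rho(G)$ for the number of prime divisors of $|G|$ and $\sigma(G)$ for the largest number of prime divisors of an element order. Put
\[\rho(n)=\max\{\rho(G) : G \text{ solvable},\ \sigma(G)=n\}.\]
The only known values are $\rho(1)=2$, $\rho(2)=5$, $\rho(3)=8$, and $\rho(4)=12$ \cite{Higman, Zhang, Ke94, Ke95b}. Zhang \cite{Zhang} gave a quadratic upper bound. Keller \cite{Ke95} proved that $\rho(n)\le (4+o(1))n$ and conjectured, in analogy with Huppert's $\rho$--$\sigma$ conjecture for character degrees, that $\rho(n)=3n$ for all $n\ge4$ \cite[Conjecture 9]{Ke95}. Later work concentrated on explicit linear bounds (see \cite{BKT} and its discussion in \cite{JK}). The strongest general estimates in the literature are those of Jabara and Keller \cite{JK}:
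\[3n\le\rho(n)\le 4n-1+\pi(2n)\qquad (n\ge4).\]
We determine $\rho(n)$ exactly for almost all $n$.\\

\noindent{\bf Main result.} {\it For all sufficiently large $n$,
\[3n+\pi(n-4)\le\rho(n)\le 3n+\pi(n).\]
In particular, for such $n$ we have $\rho(n)=3n+\pi(n)$ unless one of $n-3,n-2,n-1,n$ is prime, and in all cases $3n+\pi(n)-\rho(n)\in\{0,1,2\}$.}\\

This follows from two theorems. The first says that the conjectured bound holds, with no error term, for the primes larger than $n$.

\begin{theorem*}\label{upper}
There is an $n_0$ with the following property. If $n\ge n_0$ and $G$ is a solvable group with $\sigma(G)\le n$, then at most $3n$ of the prime divisors of $|G|$ exceed $n$.
\end{theorem*}

Jabara and Keller obtain $\rho(G)\le4\sigma(G)-1$ when all prime divisors of $|G|$ exceed $2\sigma(G)$, and they leave open whether primes exceeding $\sigma(G)$ suffice. Theorem \ref{upper} shows that for large $\sigma(G)$ they do, even for the optimal bound $3\sigma(G)$. The second theorem says that the primes up to $n-4$ can be added without raising $\sigma$.

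\begin{theorem*}\label{lower}
Let $Z$ be a set of $k\ge0$ primes, each at most $n-4$, and suppose $n\ge 52(k+3)$. Then there is a solvable group $G$ with $\sigma(G)=n$ whose order is divisible by the primes in $Z$, by exactly $3n$ primes exceeding $n$, and by no others.
\end{theorem*}

Taking $k=1$ shows that the conjecture is false for every $n\ge208$. It also shows that ``exceed $n$'' in Theorem \ref{upper} cannot be replaced by ``exceed $n-5$''. Since Theorem \ref{upper} ignores small primes, the main result extends at once to the groups studied in \cite{KPSZ}.

\begin{corollary*}\label{Tsolv}
Let $\mathcal T$ be a finite set of nonabelian simple groups. The main result remains true if $\rho(n)$ is defined using $\mathcal T$-solvable groups in place of solvable groups.
\end{corollary*}

Section \ref{sec:general} gives a general criterion for a set of primes to divide a single element order. Section \ref{sec:results} applies it to prove Theorem \ref{upper}, along with the bound $\rho(n)\le 3n+\pi(3n)$ for all $n\ge2$, and then constructs the groups of Theorem \ref{lower}. We use neither the classification of finite simple groups nor a computer.

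Several ingredients come from earlier work. The reduction to groups with a Sylow tower, the removal of small primes, and the idea of intersecting kernels of characters, one for each lower prime, are due to Keller \cite{Ke95}. Our construction builds a group from a graph in the manner of \cite{2015}, \cite[Section 2.3]{KPSZ}, and \cite{JK}. It exploits an effect already visible in an example in \cite{JK}, where no nontrivial element of a noncyclic Sylow subgroup has fixed points on two given modules at once. What makes an exact upper bound possible is that we assign cyclic Sylow subgroups at the top of the group to the lower primes by a matching. They supply large centralizers at no extra cost, and where the matching fails, enough primes can be counted twice to make up the loss.

All groups are finite. We write $\pi(G)$ for the set of prime divisors of $|G|$, and $\pi(x)$ for the number of primes up to a real number $x$. A set $F\subseteq\pi(G)$ is a {\it face} if $G$ has an element of order $\prod_{p\in F}p$. Thus $\sigma(G)$ is the largest size of a face. A fixed point of an element on a module is always understood to be nonzero.

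\section{Element orders of general solvable groups}\label{sec:general}

\subsection{The structure of reduced groups}

Call a solvable group {\it reduced} if no proper subgroup has the same prime divisors. By Hall's theorem, every subset of $\pi(G)$, for $G$ solvable, is the set of prime divisors of a reduced subgroup. Reduced groups are $\sigma$-reduced in the sense of \cite{Ke95}, and we begin by recalling their structure.

\begin{lemma}\label{tower}
Let $G$ be reduced. Then $\pi(G)$ can be ordered, and elementary abelian Sylow subgroups $P_p$ can be chosen, so that each $P_p$ is normalized by the product of the earlier ones and is an irreducible module for this product.
\end{lemma}

\begin{proof}
Let $N$ be a minimal normal subgroup, say a $q$-group, and let $L$ be a Hall $q'$-subgroup. Then $\pi(NL)=\pi(G)$, so $G=NL$. Hence $N$ is a Sylow subgroup and $L$ acts irreducibly on it. Also $L$ is reduced, since a proper subgroup $L_0<L$ with $\pi(L_0)=\pi(L)$ would give $\pi(NL_0)=\pi(G)$. Apply induction to $L$ and place $q$ last.
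\end{proof}

For the rest of this section, $G$ is reduced and the $P_p$ are fixed. For distinct primes $p,q$, write $p\succ q$ if $P_p$ normalizes but does not centralize $P_q$. We then say that $p$ is {\it above} $q$, or an {\it ancestor} of $q$. This can happen only if $p$ is earlier than $q$. If neither prime is above the other, then $P_p$ and $P_q$ commute.

\begin{lemma}\label{poset}
If $p\succ q$, then $P_p$ acts faithfully on $P_q$. The relation $\succ$ is transitive.
\end{lemma}

\begin{proof}
The proper subgroup $C_{P_p}(P_q)$ of $P_p$ is normalized by all Sylow subgroups earlier than $P_p$, so it is trivial. Now let $p\succ q\succ r$. If $P_p$ centralized $P_r$, then so would the nontrivial subgroup $[P_q,P_p]$ of $P_q$, contrary to the first statement.
\end{proof}

Thus $\pi(G)$ is a poset, and every antichain is a face. Write $p\gg z$ if $p\succ q\succ z$ for some $q$. An ancestor $p$ of $z$ with $p\not\gg z$ is a {\it parent} of $z$. The {\it depth} $d(z)$ is the largest $d$ for which there is a chain $p_0\succ\dots\succ p_d=z$. Let $T$, $S$, and $D$ be the sets of primes of depth $0$, of depth $1$, and of depth at least $2$, respectively. We call the members of $T$ {\it tops}. For $t\in T$, the group $P_t$ has order $t$, and it normalizes every $P_p$. For $z\in D$, put
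\[\tau(z)=\{t\in T: t\gg z\}.\]
This set is nonempty. If $p\succ z$ and $p\notin T$, then every top above $p$ belongs to $\tau(z)$.

For $z\in D$, let $V_z$ be the module obtained from $P_z$ by extending scalars to an algebraic closure of $\F_z$. The product $N_z$ of the $P_q$, with $q$ running over the parents of $z$, is abelian and acts faithfully on $V_z$. The linear characters of $N_z$ that occur in $V_z$ will be called {\it weights}. If $p$ is a top or an ancestor of $z$, then $P_p$ normalizes $N_z$ and permutes the weights and the weight spaces.

\begin{lemma}\label{moves}
If $r\gg z$, then every nontrivial $y\in P_r$ moves some weight of $V_z$.
\end{lemma}

\begin{proof}
The prime $r$ is above some parent of $z$, so $y$ does not centralize $N_z$. As $N_z$ acts faithfully, the weights generate its character group.
\end{proof}

\begin{lemma}\label{translate}
Let $z\in D$, let $t\in\tau(z)$, and let $P_t=\langle y\rangle$. Let $Y$ be a product of groups $P_{t'}$ with $t'\in T\setminus\{t\}$. Let $A$ be an abelian product of subgroups $A_p\le P_p$, where $p\in D$ and $p\succ z$, and assume that $y$ and $Y$ normalize $A$. Then $V_z$ has a nonzero $AY$-submodule $M$ such that the sum $M+My+\dots+My^{t-1}$ is direct.
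\end{lemma}

\begin{proof}
We use the following observation. Suppose that a $t'$-group $L$ and $\langle y\rangle$ act on a set, and that the actions commute. If $y$ moves a point, then it moves the $L$-orbit of that point. Indeed, a $y$-invariant $L$-orbit has size prime to $t$, so it contains a point fixed by $y$, and then all of its points are fixed.

If $y$ centralizes $A$, apply this to $L=AY$ and a weight moved by $y$. Let $M$ be the sum of the weight spaces over its $L$-orbit. Otherwise, since $A$ acts faithfully on $V_z$, the element $y$ moves some linear character of $A$ occurring in $V_z$. Apply the observation to this character and $L=Y$, and let $M$ be the sum of the $A$-eigenspaces over its $Y$-orbit.
\end{proof}

We also need a way to measure subgroups of $P_p$ for $p\in D$. Let $Y$ be a product of groups $P_t$ with $t\in T$, so that $Y$ is cyclic. A $Y$-submodule $A\le P_p$ is {\it homogeneous of length $\ell$} if it is a direct sum of $\ell$ isomorphic irreducible modules. It is then an $\ell$-dimensional vector space over the finite field $E$ generated by the action of $Y$, and its submodules are its $E$-subspaces. Two facts will be used repeatedly.

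\begin{enumerate}
\item[(L1)] The kernel of a linear character of $A$ contains a $Y$-submodule of length at least $\ell-1$. This holds because every $\F_p$-linear functional on $A$ is the trace of an $E$-linear one.
\item[(L2)] Let $B$ be a subgroup that normalizes $P_p$ and is normalized by $Y$. Suppose $V_p$ contains $m$ linearly independent vectors that are fixed by $B$ and are $Y$-eigenvectors for one and the same character. Then some homogeneous component of the $Y$-module $C_{P_p}(B)$ has length at least $m$. This holds because fixed spaces commute with extension of scalars, and each irreducible $\F_pY$-module splits into distinct characters.
\end{enumerate}

\subsection{A criterion for the existence of faces}

In this subsection, $n\ge2$ and all prime divisors of $|G|$ exceed $n$. We will build an abelian subgroup one prime at a time, from the top down. Each new prime needs a large centralizer, and obtaining it shrinks the subgroups already chosen. The following definition keeps track of these costs.

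\begin{definition}\label{plan}
Let $X\subseteq D$. Suppose that each $z\in X$ is given a positive integer $m(z)$ and one of three types.
\begin{enumerate}
\item[I.] A top $t(z)\in\tau(z)$ is specified, and $m(z)\le t(z)$.
\item[II.] A prime $r(z)\in X$ with $r(z)\gg z$ is specified, and $m(z)\le r(z)$.
\item[III.] The prime $z$ has no ancestor in $X$, $d(z)\ge3$, and $m(z)\le 2n+1$.
\end{enumerate}
A pair $p\succ z$ in $X$ is a {\it conflict} if both primes have type I and $t(p)=t(z)$. The {\it cost} $c(p,z)$ of a pair $p\succ z$ is $m(z)$ if it is a conflict, $2$ if $z$ has type II and $r(z)=p$, and $1$ otherwise. These data form a {\it plan} for $X$ if the following hold.
\begin{enumerate}
\item[(P1)] If $p\succ z$, where $p$ has type II or III and $z$ has type I, then $t(z)\notin\tau(p)$.
\item[(P2)] If $(p,z)$ is a conflict, then no prime of $X$ lies strictly between $p$ and $z$, and no prime of type I lies below $z$.
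\item[(P3)] For each $p\in X$, we have $m(p)>\sum_{z\in X,\ p\succ z}c(p,z)$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{criterion}
If $X$ has a plan, then $X$ is a face.
\end{proposition}

\begin{proof}
For $p\in X$, let $Y_p$ be the product of the groups $P_{t(z)}$, where $z$ runs over the primes of type I below $p$. If $p$ has type I, omit the factor $P_{t(p)}$. These groups have three properties.
\begin{enumerate}
\item[(a)] If $p\succ z$ in $X$, then $Y_z\le Y_p$. This follows from (P2).
\item[(b)] If $p\succ z$ is not a conflict and $z$ has type I, then $P_{t(z)}\le Y_p$.
\item[(c)] If $p$ has type II or III, then $Y_p$ centralizes $P_q$ for every $q\succ p$. This follows from (P1).
\end{enumerate}

We process the primes of $X$ in order of nondecreasing depth, maintaining pairwise commuting homogeneous $Y_p$-submodules $A_p\le P_p$ for the processed primes $p$. Each $A_p$ is created with length at least $m(p)$. When a prime $z\prec p$ is processed, $A_p$ is replaced by a submodule $B_p$ whose length is smaller by at most $c(p,z)$. By (P3), the groups $A_p$ never become trivial, so at the end they prove that $X$ is a face.

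Let $z$ be the next prime, and let $A$ be the product of the current $A_p$ with $p\succ z$. The other processed primes are incomparable with $z$, so their Sylow subgroups centralize $P_z$. We must choose the $B_p$ so that their product $B$ fixes $m(z)$ independent $Y_z$-eigenvectors in $V_z$ with a common character. By (a), $Y_z$ normalizes $B$, so (L2) then provides a homogeneous component of $C_{P_z}(B)$, which we take as $A_z$.

\textbf{Type I.} Let $P_{t(z)}=\langle y\rangle$. If $(p,z)$ is not a conflict, then $y$ normalizes every $Y_p$-submodule of $A_p$ by (b). In particular, if $z$ is in conflict with none of its ancestors, then $y$ will normalize $B$, and hence also $A_z$ as it is first created.

Suppose $(p,z)$ is a conflict, and let $\widehat A_p$ be the group $A_p$ as it was first created. By (P2), $p$ is in conflict with none of its own ancestors, so $y$ normalizes $\widehat A_p$ by the previous paragraph. Let $A^*$ be obtained from $A$ by replacing $A_p$ with $\widehat A_p$ for all such $p$. Then $A^*$ is abelian. Indeed, $\widehat A_p$ centralizes the current $A_q$ for $q\succ p$, and by (P2) no prime of $X$ lies between $p$ and $z$. Both $y$ and $Y_z$ normalize $A^*$.

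Let $M$ be the $A^*Y_z$-submodule given by Lemma \ref{translate}, and let $\chi$ be a linear character of $A^*$ occurring in $M$. Let $J$ be the largest $Y_z$-invariant subgroup of $\ker\chi$. Then $C_M(J)$ is nonzero and $Y_z$-invariant, so it contains a $Y_z$-eigenvector $v$. The vectors $vy^i$, for $0\le i<m(z)$, are independent $Y_z$-eigenvectors with a common character, and $vy^i$ is fixed by $J^{y^i}$. Define $B_p$ to be the largest $Y_p$-submodule of $A_p$ that lies in $(\ker\chi)^{y^i}$ for all $0\le i<m(z)$. Since $B_p$ is $Y_z$-invariant, it lies in each $J^{y^i}$ and so fixes all of these vectors. By (L1), the loss of length is at most $m(z)$. If $(p,z)$ is not a conflict, then $y\in Y_p$, so the conditions for the various $i$ coincide and the loss is at most $1$.

\textbf{Type II.} Put $r=r(z)$. By (c), the group $L=AY_z$ is abelian. By Lemma \ref{moves}, there is a weight $\mu$ moved by $A_r$. Let $L_0$ be its stabilizer in $L$, and let $\psi$ be a linear character of $L_0$ occurring in the weight space of $\mu$. Then $V_z$ contains the induced module $\psi^L$, so every extension of $\psi$ to $L$ occurs in $V_z$. Let $\chi$ be one extension, and let $\xi$ be a character of $L/L_0$ of order $r$. The $r$ distinct characters $\chi\xi^i$ all occur in $V_z$, and they agree on $Y_z$. Let $B_p$ be the largest $Y_p$-submodule of $A_p$ inside $\ker\chi\cap\ker\xi$. The loss of length is at most $2$ for $p=r$. It is at most $1$ for $p\ne r$, since $\xi$ is trivial on $A_p$.

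\textbf{Type III.} Here $A=1$. Choose $t\succ s\gg z$ with $t\in T$ and $s\in S$, and let $P_t=\langle y\rangle$. All ancestors of $s$ are tops, so their Sylow subgroups normalize $C_{P_s}(y)$. By irreducibility, $C_{P_s}(y)=1$. Let $\mu$ be a weight moved by $P_s$, and let $L_0$ be its stabilizer in $L=P_s\langle y\rangle$. If $t\nmid|L_0|$, then $|L:L_0|\ge st$. Otherwise, $L_0$ contains a conjugate of $y$, which acts without fixed points on $P_s/(P_s\cap L_0)$. Then $|L:L_0|=|P_s:P_s\cap L_0|$ is greater than $1$, odd, and congruent to $1$ modulo the odd prime $t$, so it is at least $2t+1$. In both cases the $L$-orbit of $\mu$ has at least $2n+1$ members. By (c), $Y_z$ centralizes $N_z$ and $L$. Hence the weight space of $\mu$ contains a $Y_z$-eigenvector, and its images under $L$ supply the required vectors.
\end{proof}

\subsection{A matching lemma}

Plans will be found with the following deficiency form of Hall's marriage theorem.

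\begin{lemma}\label{hall}
Let $X$ and $\Lambda$ be finite sets, let each $x\in X$ have a list $\lambda(x)\subseteq\Lambda$, and let $K$ be a positive integer. For $Z\subseteq\Lambda$, put $X(Z)=\{x\in X:\lambda(x)\subseteq Z\}$. Then there is a set $Z\subseteq\Lambda$ with $|Z|\le|X|/K$ for which the following maps exist.
\begin{enumerate}
\item[(1)] A map $f:X\setminus X(Z)\to\Lambda\setminus Z$ with $f(x)\in\lambda(x)$ that takes each value at most $K$ times.
\item[(2)] An injection $g:Z\to X(Z)$ with $t\in\lambda(g(t))$ for all $t\in Z$.
\end{enumerate}
In particular, if $K=1$, then the members of $(X\setminus X(Z))\cup g(Z)$ can be given distinct elements of their lists.
\end{lemma}

\begin{proof}
Choose $Z$ to maximize $|X(Z)|-K|Z|$. For $Z'\subseteq\Lambda\setminus Z$, comparison with $Z\cup Z'$ shows that at most $K|Z'|$ members of $X\setminus X(Z)$ have their lists inside $Z\cup Z'$. Hall's theorem gives (1). For $Z'\subseteq Z$, comparison with $Z\setminus Z'$ shows that at least $K|Z'|$ members of $X(Z)$ have lists meeting $Z'$. This gives (2) and the bound on $|Z|$.
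\end{proof}

\section{Counting results}\label{sec:results}

\subsection{A first upper bound}\label{sec:first}

Suppose that a solvable group with $\sigma\le n$ has more than $3n$ prime divisors exceeding $n$. Then it has a subgroup $G$ satisfying
\begin{equation}\label{hyp}
G\text{ is reduced},\qquad \sigma(G)\le n,\qquad \rho(G)=3n+1,\qquad p>n\text{ for all }p\in\pi(G).
\end{equation}
We assume \eqref{hyp}, with $n\ge2$, in this subsection and the next. For $Z\subseteq T$, put
\[D(Z)=\{z\in D:\tau(z)\subseteq Z\}.\]
This set contains every member of $D$ that is above one of its members.

\begin{lemma}\label{count}
Let $Z\subseteq T$. If $F_1\subseteq D(Z)$ and $F_2\subseteq D$ are faces, then $|F_1|+|F_2|<|D|+|Z|$.
\end{lemma}

\begin{proof}
Let $S_Z$ be the set of primes in $S$ all of whose ancestors lie in $Z$. Then $(T\setminus Z)\cup S_Z$ is an antichain, hence a face. No prime of $S\setminus S_Z$ is comparable with a prime of $D(Z)$. Since $F_1$ is realized by an element of the Hall subgroup $\prod_{p\in F_1}P_p$, it follows that $(S\setminus S_Z)\cup F_1$ is a face. Adding the sizes of these two faces and of $F_2$ gives
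\[|T|-|Z|+|S|+|F_1|+|F_2|\le 3n<|T|+|S|+|D|.\qedhere\]
\end{proof}

Given $F\subseteq D$, list its members in order of nondecreasing depth, and call the set $X$ of the first $\min(|F|,n+1)$ of them the {\it head} of $F$. If $X$ has a plan, then $X$ is a face, so $|X|\le n$ and $X=F$. Thus {\it to prove that $F$ is a face, it suffices to find a plan for its head}. Note that $X$ contains every member of $F$ above one of its members, and that each prime of $X$ has at most $n$ primes of $X$ below it. We will assign types on all of $F$ and verify (P3) in the head.

The next result illustrates the method. It improves on the bound $4n-1+\pi(2n)$ for every $n\ge3$.

\begin{proposition}\label{first}
For all $n\ge2$, we have $\rho(n)\le3n+\pi(3n)$.
\end{proposition}

\begin{proof}
Otherwise there is a group $G$ as in \eqref{hyp} whose prime divisors all exceed $3n$. Let $V$ be the set of primes of depth $3$, and apply Lemma \ref{hall} to $V$ with the lists $\tau(v)$ and $K=1$. We obtain $Z\subseteq T$ and a subset $V'\subseteq V$ whose members can be given distinct tops $t(v)\in\tau(v)$, where $|V\setminus V'|=|V(Z)|-|Z|$. The antichain $F_1=V(Z)$ is a face.

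Let $F_2=(D\setminus V)\cup V'$. The primes of depth $2$ receive type I with arbitrary $t(z)\in\tau(z)$, and the primes of $V'$ receive type I with the distinct tops just found. The deeper primes receive type II, with $r(z)$ an ancestor of depth $2$ such that $r(z)\gg z$. Conditions (P1) and (P2) hold. Put $m=3n+1$ at depth $2$ and $m=n+1$ elsewhere. A prime of depth $2$ is in at most one conflict, so its costs in the head total at most $(n+1)+2(n-1)$. Every other prime has costs totaling at most $n$. Hence $F_2$ is a face. But $|F_1|+|F_2|=|D|+|Z|$, contrary to Lemma \ref{count}.
\end{proof}

\subsection{The sharp upper bound}

We now prove Theorem \ref{upper} by deriving a contradiction from \eqref{hyp}. Put $K=200$, and let $n$ be large enough that
\begin{equation}\label{large}
\pi\big((K+2)(n+1)\big)+\frac{2(3n+1)}{K}+K\le\frac n{24}.
\end{equation}
This holds for all large $n$ because $\pi(x)=o(x)$.

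Let $T_0$ be the set of tops smaller than $(K+2)(n+1)$. Apply Lemma \ref{hall} to $D$ with the lists $\tau(z)\setminus T_0$, and let $Z$ be the union of $T_0$ and the resulting set. Put
\[Q=D(Z),\qquad O=D\setminus Q.\]
Then $|Z|\le|T_0|+(3n+1)/K$, and there is a map $f:O\to T\setminus Z$ with $f(z)\in\tau(z)$ that takes each value at most $K$ times. Every prime below a member of $O$ lies in $O$. The first lemma shows that $O$ can be added to suitable faces in $Q$.

\begin{lemma}\label{addO}
Let $F\subseteq Q$, and let $X$ be the head of $F\cup O$. Suppose $X\cap F$ has a plan without conflicts in which (P3) remains true when each prime of $X\cap O$ below $p$ is counted with cost $1$. Then $F\cup O$ is a face. This applies, in particular, if the primes $p\in F$ can be given tops $t(p)\in\tau(p)$ so that comparable primes receive different tops.
\end{lemma}

\begin{proof}
Let $O_0$ and $O_1$ be the sets of primes of depth $0$ and $1$ in the poset $O$. Give their members type I with $t(z)=f(z)$. Give the other primes of $O$ type II with $r(z)\in O_0$. Put $m=(K+2)(n+1)$ on $O_0$, which is allowed because $f(z)\notin T_0$, and put $m=n+1$ on $O\setminus O_0$.

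For $p\in F$ we have $\tau(p)\subseteq Z$, whereas $f$ takes values outside $Z$. Hence (P1) holds, and $c(p,z)=1$ whenever $p\in F$ and $z\in O$. Every conflict $(p,z)$ has $p\in O_0$ and $z\in O_1$, so (P2) holds. A prime of $O_0$ is in fewer than $K$ conflicts, so its costs total at most $2n+K(n+1)<m(p)$. The costs of any other prime of $O$ total at most $n$. Thus $X$ has a plan.

For the last statement, give all primes of $F$ type I with $m=n+1$.
\end{proof}

Next we show that $Q$ is small. The reason is that $Q$ depends on few tops, so that if it were large, too many of its primes could be counted twice in Lemma \ref{count}.

\begin{lemma}\label{Qsmall}
We have $|Q|\le n/3$.
\end{lemma}

\begin{proof}
Let $U$ be the set of primes of depth $2$ in $Q$. Apply Lemma \ref{hall} to $Q$ with the lists $\lambda(z)=\{u\in U:u\gg z\}$. We obtain $R\subseteq U$ and, for each $z\in Q$ with $\lambda(z)\not\subseteq R$, a prime $h(z)\in\lambda(z)\setminus R$, each value being taken at most $K$ times. If $|U\setminus R|\le K$, replace $R$ by $U$. Thus $U\setminus R$ is either empty or has more than $K$ members. By \eqref{large},
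\[\eta:=|Z|+|R|\le n/24.\]
Let $M_0,M_1,M_2$ be the sets of primes of depth $0,1,2$ in the poset $Q\setminus R$, and let $M_3$ be the rest of $Q\setminus R$. Note that $U\setminus R\subseteq M_0$. We exhibit several faces.

\textbf{Step 1:} {\it $M_0\cup M_2\cup M_3\cup O$ is a face.} Give the primes of $U\setminus R$ type I with $m=n+1$, and give the other primes of $M_0$ type III with $m=2n+1$. Give each $z\in M_2\cup M_3$ type II with $m=n+1$. If $\lambda(z)\not\subseteq R$, take $r(z)=h(z)$. Otherwise, take any $r(z)\in M_0$ with $r(z)\gg z$; this prime has type III. There are no conflicts, and (P1) is vacuous.

We check (P3) in the head $X$, counting the primes of $O$ with cost $1$. The costs of a prime of type II total at most $n$, and those of a prime of type III total at most $2n$. Now let $p\in U\setminus R$. If some prime of $X$ lies below $p$, then $X$ contains all of $U\setminus R$. Since this antichain has more than $K$ members, at most $n-K$ primes of $X$ lie below $p$. At most $K$ of them have cost $2$, so the total is at most $n$. Lemma \ref{addO} now applies.

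\textbf{Step 2:} {\it $M_1\cup O$ is a face.} This follows from Lemma \ref{addO}, as $M_1$ is an antichain.

\textbf{Step 3:} {\it $M_0\cup M_1$ and $M_1\cup M_2$ are faces.} In either set, give all primes type I, with $m=n+1$ on the upper antichain and $m=1$ on the lower one. There are no chains of three primes, so (P2) holds, and every cost equals $1$.

\textbf{Step 4:} {\it $M_1\cup N$ is a face whenever $N\subseteq M_3$ and $|N|\le n/2$.} Give $M_1$ type I, give $N$ type II with $r(z)\in M_1$, and put $m=n+1$ throughout. The costs of each prime total at most $2|N|\le n$.

The face in Step 1 has size $|D|-|R|-|M_1|$. Pairing it with the faces in Steps 3 and 4, Lemma \ref{count} gives
\[|M_0|<\eta,\qquad |M_2|<\eta,\qquad \min(|M_3|,\lfloor n/2\rfloor)<\eta.\]
As $\eta\le n/24$, the last inequality means $|M_3|<\eta$. Next, Lemma \ref{count} with $F_1=M_1$ and $F_2=M_1\cup O$ gives
\[2|M_1|<|Q|+|Z|=|M_0|+|M_1|+|M_2|+|M_3|+\eta,\]
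so $|M_1|<4\eta$. Therefore $|Q|\le 7\eta+|R|\le8\eta\le n/3$.
\end{proof}

It remains to recover the loss of $|Z|$ exactly. This takes two further matchings.

\begin{proof}[Proof of Theorem \ref{upper}]
Apply Lemma \ref{hall}, with $1$ in place of $K$, to $Q$ and the lists $\tau(z)\subseteq Z$. We obtain $Z_1\subseteq Z$ and, writing $Q_1=D(Z_1)$, injections
\[f_1:Q\setminus Q_1\to Z\setminus Z_1,\qquad g_1:Z_1\to Q_1\]
with $f_1(z)\in\tau(z)$ and $t\in\tau(g_1(t))$. Let $V$ be the set of primes of depth $3$ in $Q_1$. Apply the lemma in the same way to $V$ and the lists $\tau(v)\subseteq Z_1$. We obtain $Z_2\subseteq Z_1$ and a subset $V'\subseteq V$ whose members can be given distinct tops, where $|V\setminus V'|=|V(Z_2)|-|Z_2|$. Put
\[F_1=(Q_1\setminus V)\cup V',\qquad F_2=V(Z_2)\cup g_1(Z_1\setminus Z_2)\cup(Q\setminus Q_1)\cup O.\]
The four parts of $F_2$ are disjoint, because $\tau(g_1(t))\not\subseteq Z_2$ for $t\notin Z_2$.

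We claim that $F_1$ is a face. Assign types as in the proof of Proposition \ref{first}, so that (P1) and (P2) hold. This time, put $m=n+1$ at depth $2$ and $m=|F_1|$ elsewhere. A prime of depth $2$ is in at most one conflict, so its costs total at most $3|F_1|$, which is at most $n$ by Lemma \ref{Qsmall}. The costs of any other prime total less than $|F_1|$. This proves the claim.

To see that $F_2$ is a face, give each $v\in V(Z_2)$ any top in $\tau(v)\subseteq Z_2$. Give $g_1(t)$ the top $t$, for $t\in Z_1\setminus Z_2$, and give $z\in Q\setminus Q_1$ the top $f_1(z)$. Two primes can receive the same top only if both lie in the antichain $V(Z_2)$. Hence Lemma \ref{addO} applies.

Finally,
\[|F_1|+|F_2|=\big(|Q_1|-|V(Z_2)|+|Z_2|\big)+\big(|V(Z_2)|+|Z_1|-|Z_2|+|D|-|Q_1|\big)=|D|+|Z_1|.\]
Since $F_1\subseteq D(Z_1)$, this contradicts Lemma \ref{count}.
\end{proof}

\subsection{Groups attaining the bound}

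The construction starts from a triangle-free graph whose only large independent sets are its three color classes. For $h,h'\in\Z/13\Z$, write $h\sim h'$ if $h-h'\in\{\pm1,\pm5\}$. The resulting graph $H$ is connected and triangle-free, and it has no independent set of five vertices \cite{GG}. Let $\Delta$ be the graph on $\{1,2,3\}\times\Z/13\Z$ in which $(i,h)$ and $(j,h')$ are adjacent when $i\ne j$ and $h\sim h'$.

\begin{lemma}\label{core}
An independent set $I$ of $\Delta$ either has at most $12$ vertices or equals $\{i\}\times\Z/13\Z$ for some $i$.
\end{lemma}

\begin{proof}
Let $J$ be the set of those $h$ that occur at least twice as a second coordinate in $I$. No neighbor of $J$ occurs at all, so $J$ is independent in $H$. Suppose $J\neq\emptyset$. The vertices of $H$ that are neither in $J$ nor adjacent to $J$ span no triangle and no independent set of size $5-|J|$. By the Ramsey numbers $R(3,4)=9$, $R(3,3)=6$, and $R(3,2)=3$, there are at most $8,5,2,0$ such vertices for $|J|=1,2,3,4$, respectively. Adding $3|J|$ gives $|I|\le12$. If $J=\emptyset$ and $|I|>12$, then each $h$ occurs exactly once. Adjacent vertices of $H$ must then have the same first coordinate, and $H$ is connected.
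\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Besides $Z$, we use three primes $s_t,a_t,u_t$ for each $t\in Z$, and three sets of primes $\cA,\cB,\cC$ of sizes $n-2k$, $n-k$, and $n$. These $3n$ primes will be distinct and larger than $n$. They are chosen below by Dirichlet's theorem. Each of $\cA,\cB,\cC$ is divided as evenly as possible into $13$ {\it classes} $\cA_h,\cB_h,\cC_h$, which we identify with the vertices $(1,h),(2,h),(3,h)$ of $\Delta$. The assumption $n\ge52(k+3)$ gives
\begin{equation}\label{room}
|\cC_0|\ge4k\qquad\text{and}\qquad 12\lceil n/13\rceil+2k\le n.
\end{equation}
Choose pairwise disjoint four-element sets $\Pi_t\subseteq\cC_0$ for $t\in Z$, and split each into two pairs $\Pi_t'$ and $\Pi_t''$. We build $G$ in three stages.

\textbf{Stage 1.} Take $s_t\equiv1\pmod t$, let $C_{s_t}\rtimes C_t$ be the Frobenius group, and put
\[G_1=\prod_{a\in\cA}C_a\times\prod_{t\in Z}\big((C_{s_t}\rtimes C_t)\times C_{a_t}\big).\]

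\textbf{Stage 2.} Take the primes of $\cB$ and the $u_t$ to be congruent to $1$ modulo $|G_1|$, with $u_t>(n|G_1|)^t$. For $b\in\cB_h$, let $G_1$ act on $P_b=\F_b$ through a linear character. We require its order to be the product of the primes in the classes $\cA_{h'}$ with $h'\sim h$, multiplied by $\prod_{t\in Z}ta_t$ if $h=0$. Let $P_{u_t}$ be the $t$-dimensional module for $C_{s_t}\rtimes C_t$ over $\F_{u_t}$ induced from a faithful character of $C_{s_t}$. Let $C_{a_t}$ act on it faithfully by scalars, and let the other factors of $G_1$ act trivially. Put
\[M=\prod_{b\in\cB}P_b\times\prod_{t\in Z}P_{u_t},\qquad G_2=M\rtimes G_1.\]

\textbf{Stage 3.} Take the primes of $\cC$ to be congruent to $1$ modulo $|G_2|$. For each $t\in Z$, choose linear functionals $\lambda_{c,t}$ on $P_{u_t}$, one for each $c\in\cC\setminus\Pi_t$, in the following general position: any $G_1$-conjugates of at most $t$ of them, one conjugate for each, are linearly independent. They can be chosen one at a time, since each new functional has to avoid at most $(n|G_1|)^t<u_t$ proper subspaces.

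Fix $c\in\cC_h$. Let $\lambda_c:M\to\F_c^\times$ be a character with the following restrictions. It is nontrivial on $P_b$ exactly when $b\in\cB_{h'}$ with $h'\sim h$. On $P_{u_t}$, it is trivial if $c\in\Pi_t$, and otherwise it has the same kernel as $\lambda_{c,t}$. Let $L_c\unlhd G_1$ be the product of the $C_a$ with $a\in\cA_{h'}$ and $h'\sim h$, together with
\[(C_{s_t}\rtimes C_t)\times C_{a_t}\ \text{ if }c\in\Pi_t',\qquad\qquad C_{s_t}\times C_{a_t}\ \text{ if }c\in\Pi_t''.\]
Then $L_c$ fixes $\lambda_c$. For the factors $C_a$, this holds because $H$ is triangle-free. The remaining factors act nontrivially only on $P_{u_t}$ and on the $P_b$ with $b\in\cB_0$, and $\lambda_c$ is trivial on these groups when $c\in\Pi_t$. Since $L_c/L_c'$ is cyclic, $\lambda_c$ extends to a linear character $\psi_c$ of the normal subgroup $ML_c$ of $G_2$ whose restriction to $L_c$ has kernel $L_c'$. Let $P_c$ be the $\F_cG_2$-module induced from $\psi_c$, and put
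\[G=\Big(\prod_{c\in\cC}P_c\Big)\rtimes G_2.\]

The group $G$ is solvable and has the required prime divisors. The set $\cC$ is a face, so it remains to show that every face $F$ has at most $n$ members. We first record five restrictions on $F$.
\begin{enumerate}
\item[(1)] The classes met by $F$ form an independent set of $\Delta$.
\item[(2)] $F$ contains none of the pairs $\{t,s_t\}$, $\{s_t,u_t\}$, $\{a_t,u_t\}$.
\item[(3)] If $F$ meets $\cB_0$, then it contains no $t\in Z$ and no $a_t$.
\item[(4)] If $F$ contains $t$, $s_t$, or $a_t$, then it is disjoint from $\Pi_t'$, $\Pi_t''$, or $\Pi_t$, respectively.
\item[(5)] If $u_t\in F$, then $F$ contains at most $t-1$ primes of $\cC\setminus\Pi_t$.
\end{enumerate}
Statements (2) and (3), and the part of (1) concerning $\cA$ and $\cB$, can be checked in the quotients $G_1$ and $G_2$. For each pair in question, a Sylow subgroup of prime order acts without fixed points on a normal Sylow subgroup.

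For (4) and the rest of (1), suppose that a prime $p$ divides the order of $\psi_c$ and that $p^2\nmid|G_2|$. Then every element of order $p$ in $G_2$ lies in $ML_c$, and none lies in the kernel of a conjugate of $\psi_c$. Such an element has no fixed points on $P_c$, so $\{p,c\}$ is not a face.

For (5), an element realizing $F$ yields a nontrivial $x\in P_{u_t}$ with fixed points on $P_c$ for all $c\in F\cap\cC$. For each such $c\notin\Pi_t$, some $G_1$-conjugate of $\lambda_{c,t}$ vanishes on $x$. By general position, this happens for at most $t-1$ primes $c$.

We now count. By (2), $F$ contains at most two of $t,s_t,a_t,u_t$ for each $t\in Z$. If $F$ meets at most $12$ classes, then $|F|\le n$ by \eqref{room}. Otherwise, by (1) and Lemma \ref{core}, $F$ meets all classes of one of $\cA,\cB,\cC$ and no other class.

\textbf{Case 1:} {\it $F$ meets the classes of $\cA$.} Then $|F|\le(n-2k)+2k=n$.

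\textbf{Case 2:} {\it $F$ meets the classes of $\cB$.} By (2) and (3), $F$ contains at most one of $t,s_t,a_t,u_t$ for each $t$. Hence $|F|\le(n-k)+k=n$.

\textbf{Case 3:} {\it $F$ meets the classes of $\cC$.} Let $d=|\cC\setminus F|$. By (2) and (4), $F$ contains at most $|\Pi_t\setminus F|/2$ of the primes $t,s_t,a_t$. Summing over $t$, it contains at most $\lfloor d/2\rfloor$ primes of these three kinds. If $u_t\in F$, then (5) gives $n-d\le(t-1)+4$. Thus $t$ lies in the interval $[n-d-3,\,n-4]$, which consists of $d$ integers. If this interval does not contain $2$, then it contains at most $\lceil d/2\rceil$ primes. If it contains $2$, then $d\ge n-5\ge2k$. In either case, $F$ contains at most $\lceil d/2\rceil$ of the primes $u_t$. Therefore
\[|F|\le(n-d)+\lfloor d/2\rfloor+\lceil d/2\rceil=n.\qedhere\]
\end{proof}

\begin{proof}[Proof of the main result and of Corollary \ref{Tsolv}]
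Theorem \ref{upper} gives $\rho(n)\le3n+\pi(n)$ for $n\ge n_0$. For large $n$ we have $n\ge52(\pi(n-4)+3)$, so Theorem \ref{lower} applies to the set of all primes up to $n-4$. This gives the lower bound. At most two of the integers $n-3,\dots,n$ are prime, and the $n$ for which any of them is prime have density zero.

Now let $G$ be $\mathcal T$-solvable with $\sigma(G)=n$, where $n\ge n_0$ is at least as large as every prime dividing the order of a member of $\mathcal T$. Each composition factor of $G$ has prime order or has no prime divisor exceeding $n$. Hence $G$ has a Hall subgroup for the primes exceeding $n$ \cite[Theorem 3.20]{FGT}, and this subgroup is solvable. Theorem \ref{upper} gives $\rho(G)\le3n+\pi(n)$. The lower bound carries over because solvable groups are $\mathcal T$-solvable.
\end{proof}

\section{Outlook}

Two questions about $\rho(n)$ remain. First, when one of $n-3,\dots,n$ is prime, we have determined $\rho(n)$ only to within $2$. Our construction needs four primes of $\cC$ on which $P_{u_t}$ acts trivially, so it does not reach the primes $t>n-4$. The exact value for such $n$ may depend on the pattern of primes just below $n$.

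Second, the constant $n_0$ given by \eqref{large} is effective but very large, and below it we have only the bound of Proposition \ref{first}. We conjecture that $\rho(G)\le3\sigma(G)+\pi(\sigma(G))$ for every solvable group $G$. This agrees with the four known values of $\rho(n)$. The size of $n$ enters our proof only through Lemma \ref{Qsmall}, so that lemma is the step to replace.

\end{document}
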